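\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\pr}{pr}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PID}{\mathrm{PID}}
\newcommand{\PFA}{\mathrm{PFA}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\rest}{\mathbin{\upharpoonright}}

\title{The P-ideal Dichotomy Rules Out Long Strong Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
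We prove that the P-ideal dichotomy, and hence the Proper Forcing Axiom, implies that there is no strong chain of length $\omega_2$ of subsets of $\omega_1$ or of functions from $\omega_1$ to $\omega_1$. Under the dichotomy, the lengths of strong chains are exactly the ordinals below $\omega_2$. We obtain this from a structure theorem for all $\aleph_2$-directed families in reduced products modulo finite, whose proof rests on an infinite-dimensional form of the dichotomy. This is the negative counterpart of the consistency results of Koszmider and Asper\'o-Gallart.
\end{abstract}

\maketitle

\section{Introduction}

Functions on $\omega_1$ are usually compared modulo the countable sets or modulo the nonstationary sets. For both orders a simple recursion produces an increasing sequence of length $\omega_2$. If only finitely many exceptions are allowed, the recursion breaks down, since $\aleph_1$ many functions need not have an upper bound (see \cite{Laver} for obstacles to adding bounds by forcing). How long an increasing sequence can be then depends on the axioms. In this paper we determine the answer under one of the main consequences of the Proper Forcing Axiom ($\PFA$). We begin by recalling what is known.

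\begin{definition}
Let $\delta$ be an ordinal.
\begin{enumerate}[label=(\arabic*)]
\item A sequence $\langle X_\alpha:\alpha<\delta\rangle$ in $\mathcal{P}(\omega_1)$ is a \emph{strong $\delta$-chain of sets} if $X_\alpha\setminus X_\beta$ is finite and $X_\beta\setminus X_\alpha$ is uncountable whenever $\alpha<\beta<\delta$.
\item A sequence $\langle f_\alpha:\alpha<\delta\rangle$ in ${}^{\omega_1}\omega_1$ is a \emph{strong $\delta$-chain of functions} if, whenever $\alpha<\beta<\delta$, we have $f_\alpha(\xi)<f_\beta(\xi)$ for all but finitely many $\xi$.
\end{enumerate}
\end{definition}

Baumgartner \cite{Baumgartner} forced large families of uncountable subsets of $\omega_1$ with pairwise finite intersections. Hajnal and Szentmikl\'ossy \cite[p.~435]{Problems} then asked whether strong $\omega_2$-chains of either kind can exist. Koszmider showed that they can.

\begin{theorem}[Koszmider, \cite{Koszmider1,Koszmider2}]
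If $\square_{\omega_1}$ holds, then some c.c.c.\ poset adds a strong $\omega_2$-chain of sets. The existence of a strong $\omega_2$-chain of functions is also consistent.
\end{theorem}

Veli\v{c}kovi\'c and Venturi \cite{VV} presented a proof of the second statement that uses Neeman's side conditions. Recently, Asper\'o and Gallart went one cardinal further for sets.

\begin{theorem}[Asper\'o-Gallart, \cite{AG}]
Over a model of $\mathrm{GCH}$, a strong $\omega_3$-chain of sets can be added without collapsing cardinals.
\end{theorem}

Their work is motivated by the following general problem.

\begin{question}\label{q-lengths}
Which ordinals are lengths of strong chains?
\end{question}

Less is known in the negative direction. The Continuum Hypothesis excludes strong $\omega_2$-chains, and so does Chang's Conjecture (\cite{Koszmider1,Koszmider2,VV}). One cardinal higher there is a $\ZFC$ obstruction, due to Shelah \cite{Shelah} for functions and to Inamdar for sets.

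\begin{theorem}[Inamdar, {\cite[Theorem A]{Inamdar}}]\label{thm-Inamdar}
Let $\theta$ be an infinite cardinal. There is no sequence $\langle X_\alpha:\alpha<\theta^{+++}\rangle$ of subsets of $\theta^{++}$ such that $|X_\alpha\setminus X_\beta|<\theta$ and $|X_\beta\setminus X_\alpha|=\theta^{++}$ for all $\alpha<\beta$.
\end{theorem}

These results show how some forcing axioms bear on Question \ref{q-lengths}. By Koszmider's theorem, $\mathrm{MA}_{\aleph_2}$ together with $\square_{\omega_1}$ yields a strong $\omega_2$-chain of sets. Martin's Maximum implies Chang's Conjecture \cite{FMS}, and so it yields none. However, $\PFA$ does not imply Chang's Conjecture (see \cite{Yoshinobu}), and as far as we know its effect on strong chains has not been determined. We show that Todor\v{c}evi\'c's P-ideal dichotomy ($\PID$), a consequence of $\PFA$, already answers Question \ref{q-lengths} completely. No assumption on cardinal arithmetic or on cardinal characteristics is needed.

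\begin{theorem}\label{mainthm}
Assume $\PID$. The following are equivalent for every ordinal $\delta$.
\begin{enumerate}[label=(\arabic*)]
\item There is a strong $\delta$-chain of sets.
\item There is a strong $\delta$-chain of functions.
\item $\delta<\omega_2$.
\end{enumerate}
\end{theorem}

The reason behind this theorem is very general. It applies to directed families rather than just chains, to any set of coordinates, and to functions with values in any partial orders. We write $\leq^*$ for the order of domination modulo finite.

\begin{theorem}\label{thm-structure}
Assume $\PID$. Let $\langle P_i:i\in\Gamma\rangle$ be a family of partial orders, and let $\F\subseteq\prod_{i\in\Gamma}P_i$ be $\aleph_2$-directed under $\leq^*$. Then there are a countable $C\subseteq\Gamma$ and downward closed $\aleph_2$-directed sets $D_i\subseteq P_i$, for $i\in\Gamma\setminus C$, such that
\begin{enumerate}[label=(\alph*)]
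\item every $f\in\F$ satisfies $f(i)\in D_i$ for all but finitely many $i\in\Gamma\setminus C$, and
\item if $A\subseteq\Gamma\setminus C$, $|A|\leq\aleph_1$ and $g\in\prod_{i\in A}D_i$, then $g\leq^* f\rest A$ for some $f\in\F$.
\end{enumerate}
\end{theorem}

For ordinal-valued functions on $\omega_1$, this says that $\F$ has an exact upper bound modulo finite once a countable set of coordinates is removed. The classical $\ZFC$ result of this kind applies to chains of cofinality greater than $2^{\aleph_1}$ (see \cite[Chapter 24]{Jech}). Theorem \ref{thm-structure} also shows that a reduced product over an uncountable set has no long chains other than those coming from its factors.

\begin{theorem}\label{thm-factors}
Assume $\PID$. Let $\lambda\geq\omega_2$ be regular, and suppose that at least one of $\lambda$ and $2^{\aleph_0}$ is below $\aleph_{\omega_1}$. If $\prod_{i\in\Gamma}P_i$ contains a $\lambda$-sequence that is strictly increasing modulo finite, then all but countably many of the $P_i$ contain a strictly increasing $\lambda$-sequence.

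In particular, $\PFA$ implies that for all uncountable cardinals $\kappa$ and $\mu$, no $\mu^+$-sequence in ${}^\kappa\mu$ is strictly increasing modulo finite.
\end{theorem}

Let us describe the idea for a strong $\omega_2$-chain of sets. The countable sets that are almost contained in a member of the chain form a P-ideal. Applying $\PID$ to this ideal gives nothing, since every member of the chain already witnesses the first alternative. We will instead find countably many such witnesses at once, arranged as the rows of a matrix none of whose columns belongs to the ideal. One member of the chain almost contains every row. It therefore contains some column, which is absurd. The matrix comes from the following statement, which looks stronger than $\PID$ but is equivalent to it. The terminology is explained in Section \ref{section-prelim}.

\begin{theorem}\label{thm-matrix-intro}
$\PID$ holds if and only if every P-ideal $\I$ on a set $\Omega$ satisfies one of the following.
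\begin{enumerate}[label=(\arabic*)]
\item $\Omega$ is the union of one set inside $\I$ and countably many sets orthogonal to $\I$.
\item There are distinct points $z_\xi(k)\in\Omega$, for $\xi<\omega_1$ and $k<\omega$, such that every row $\{z_\xi(k):\xi<\omega_1\}$ is inside $\I$ and no column $\{z_\xi(k):k<\omega\}$ belongs to $\I$.
\end{enumerate}
\end{theorem}

Our analysis of finite tuples adapts the tree arguments used to prove that the posets for $\PID$ are proper (\cite{AT,Todorcevic}). Products of P-ideals were studied, for other purposes, by Hirschorn \cite{Hirschorn}.

Section \ref{section-prelim} fixes the terminology and proves two elementary lemmas. In Section \ref{section-sequences} we extend $\PID$ to sets of infinite sequences and derive Theorem \ref{thm-matrix-intro}. Section \ref{section-chains} contains the proofs of the other three theorems. There we also observe that Theorem \ref{thm-Inamdar} extends in $\ZFC$ to all cardinals above $\theta^{++}$.

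\section{Preliminaries}\label{section-prelim}

We follow the notation of \cite{Jech}. Finite sets count as countable, and $x\subseteq^*y$ means that $x\setminus y$ is finite.

\subsection{P-ideals}

By an \emph{ideal on $\Omega$} we mean a family $\I$ of countable subsets of $\Omega$ that contains the finite ones and is closed under subsets and finite unions. It is a \emph{P-ideal} if for every sequence $\langle x_n:n<\omega\rangle$ in $\I$ there is $y\in\I$ with $x_n\subseteq^*y$ for all $n$.

\begin{definition}
Let $\I$ be an ideal on $\Omega$ and let $Y\subseteq\Omega$.
\begin{enumerate}[label=(\arabic*)]
\item $Y$ is \emph{inside $\I$} if all of its countable subsets are in $\I$.
\item $Y$ is \emph{orthogonal to $\I$} if none of its infinite subsets is in $\I$.
\item $\N(\I)$ is the family of all unions of countably many sets orthogonal to $\I$.
\end{enumerate}
$\PID$ asserts that for every P-ideal $\I$ on any set $\Omega$, either some uncountable set is inside $\I$, or $\Omega\in\N(\I)$.
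\end{definition}

The dichotomy was introduced for $\Omega=\omega_1$ by Abraham and Todor\v{c}evi\'c \cite{AT}, and in general by Todor\v{c}evi\'c \cite{Todorcevic}. We will use the following known results.

\begin{fact}[\cite{Todorcevic}, {\cite[Chapter 31]{Jech}}]\label{fact-PFA}
$\PFA$ implies both $\PID$ and $2^{\aleph_0}=\aleph_2$.
\end{fact}

\begin{fact}[Viale, \cite{Viale}]\label{fact-SCH}
$\PID$ implies that $\nu^{\aleph_0}=\nu^+$ for every cardinal $\nu>2^{\aleph_0}$ of countable cofinality.
\end{fact}

\begin{lemma}\label{type-omega}
Let $\I$ be a P-ideal and let $\langle w_\xi:\xi<\omega_1\rangle$ be a sequence of distinct points. Suppose that $\{w_{\xi_n}:n<\omega\}\in\I$ whenever $\xi_0<\xi_1<\cdots$. Then $\{w_\xi:\xi<\omega_1\}$ is inside $\I$.
\end{lemma}
\begin{proof}
We show by induction on $\gamma<\omega_1$ that $R_\gamma=\{w_\xi:\xi<\gamma\}$ is in $\I$. Only limit ordinals $\gamma$ require an argument. Choose $y\in\I$ such that $R_\beta\subseteq^*y$ for all $\beta<\gamma$. The set $\{\xi<\gamma:w_\xi\notin y\}$ meets every $\beta<\gamma$ in a finite set, so its order type is at most $\omega$. Hence $R_\gamma\setminus y\in\I$, and therefore $R_\gamma\in\I$.
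\end{proof}

\subsection{Reduced products}

A subset $D$ of a preorder is \emph{$\lambda$-directed} if every subset of $D$ of size less than $\lambda$ has an upper bound in $D$. In particular, $D$ is nonempty.

Let $\langle P_i:i\in\Gamma\rangle$ be a family of partial orders. A \emph{selector} is a function $g$ with $\dom(g)\subseteq\Gamma$ and $g(i)\in P_i$ for all $i\in\dom(g)$. If $g$ is a selector and $f\in\prod_{i\in\Gamma}P_i$, we write $g\leq^*f$ when $g(i)\leq f(i)$ for all but finitely many $i\in\dom(g)$. The relation $g<^*f$ is defined in the same way with strict inequalities, and \emph{strictly increasing modulo finite} refers to $<^*$. Given $\F\subseteq\prod_{i\in\Gamma}P_i$, we call $g$ \emph{dominated} if $g\leq^*f$ for some $f\in\F$.

\begin{lemma}\label{domination}
Let $\F$ be $\aleph_2$-directed under $\leq^*$. Let $G$ be a set of at most $\aleph_1$ selectors, each with domain of size at most $\aleph_1$. If every countable restriction of every $g\in G$ is dominated, then there is a single $f\in\F$ such that $g\leq^*f$ for all $g\in G$.
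\end{lemma}
\begin{proof}
For $g\in G$, write $\dom(g)$ as the union of a $\subseteq$-increasing sequence $\langle A^g_\xi:\xi<\omega_1\rangle$ of countable sets. Choose $f^g_\xi\in\F$ with $g\rest A^g_\xi\leq^*f^g_\xi$, and let $f\in\F$ be an upper bound of all the $f^g_\xi$. Every countable subset of $\dom(g)$ is contained in some $A^g_\xi$, and $g\rest A^g_\xi\leq^*f$. So $\{i\in\dom(g):g(i)\not\leq f(i)\}$ has no countably infinite subset.
\end{proof}

\section{The dichotomy for sets of sequences}\label{section-sequences}

Throughout this section $\I$ is a P-ideal on $\Omega$, and $\N$ stands for $\N(\I)$. The lemmas are theorems of $\ZFC$.

\subsection{Finite sequences}

\begin{definition}
Let $k<\omega$. A set $T\subseteq\Omega^k$ is \emph{wide} if there is a sequence $\langle t_m:m<\omega\rangle$ of members of $T$ whose ranges are pairwise disjoint and have their union in $\I$. Otherwise $T$ is \emph{narrow}.

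For $s\in\Omega^j$ with $j\leq k$, we let $T_s=\{t\in\Omega^{k-j}:s^\frown t\in T\}$.
\end{definition}

Note that a subset of $\Omega^0=\{\emptyset\}$ is wide exactly when it is nonempty.

\begin{lemma}\label{diagonal}
Suppose that $T^n\subseteq\Omega^{k_n}$ is wide for every $n<\omega$. Then there are $t_n\in T^n$, for $n<\omega$, whose ranges are pairwise disjoint and have their union in $\I$.
\end{lemma}
\begin{proof}
Let $\langle t^n_m:m<\omega\rangle$ witness that $T^n$ is wide. Choose $y\in\I$ such that $\bigcup_m\range(t^n_m)\subseteq^*y$ for all $n$. Given $n$ and a finite set $e$, we have $\range(t^n_m)\subseteq y\setminus e$ for all but finitely many $m$. So we can recursively pick $t_n$ among the $t^n_m$, with range contained in $y$ and disjoint from the ranges of $t_0,\dots,t_{n-1}$.
\end{proof}

\begin{lemma}\label{fubini}
If $T\subseteq\Omega^{k+1}$ is narrow, then the set
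\[
W(T)=\{w\in\Omega:T_{\langle w\rangle}\text{ is wide}\}
\]
is orthogonal to $\I$.
\end{lemma}
\begin{proof}
Suppose that $w_n$, for $n<\omega$, are distinct members of $W(T)$ and that $\{w_n:n<\omega\}\in\I$. Apply Lemma \ref{diagonal} to the sets $T_{\langle w_n\rangle}$ to get $t_n\in T_{\langle w_n\rangle}$, and put $s_n=\langle w_n\rangle^\frown t_n\in T$. The union of the ranges of the $s_n$ is in $\I$, and each point occurs in $s_n$ for at most two values of $n$. Hence an infinite subsequence of the $s_n$ has pairwise disjoint ranges, and $T$ is wide.
\end{proof}

\subsection{Infinite sequences}

For $x\subseteq\Omega^\omega$ and $k<\omega$, we write $\pr_k(x)=\{z(k):z\in x\}$ and $x|k=\{z\rest k:z\in x\}$.

\begin{definition}
We let $\I^{(\omega)}$ be the family of all countable $x\subseteq\Omega^\omega$ such that, for every $k<\omega$,
\begin{enumerate}[label=(\arabic*)]
\item the map $z\mapsto z(k)$ is finite-to-one on $x$, and
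\item $\pr_k(x)\in\I$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{power}
$\I^{(\omega)}$ is a P-ideal on $\Omega^\omega$.
\end{lemma}
\begin{proof}
It is clearly an ideal. Let $x_n\in\I^{(\omega)}$ for $n<\omega$, and choose $y\in\I$ such that $\pr_k(x_n)\subseteq^*y$ for all $n$ and $k$. Write $y$ as the union of an increasing sequence of finite sets $y_n$. Define
\[
x_n'=\{z\in x_n:z(k)\in y\setminus y_n\text{ for all }k\leq n\}
\qquad\text{and}\qquad x=\bigcup_{n<\omega}x_n'.
\]
For each $k\leq n$, only finitely many points of $\pr_k(x_n)$ lie outside $y\setminus y_n$. By clause (1) for $x_n$, it follows that $x_n\setminus x_n'$ is finite. Thus $x_n\subseteq^*x$ for all $n$.

Now fix $k$. We have $\pr_k(x)\subseteq y\cup\bigcup_{n<k}\pr_k(x_n)$, which gives (2). Any point $w$ belongs to $y\setminus y_n$ for only finitely many $n$, and hence to $\pr_k(x_n')$ for only finitely many $n$. Together with clause (1) for the $x_n$, this gives (1) for $x$.
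\end{proof}

The next lemma shows that orthogonality to $\I^{(\omega)}$ is always witnessed by finitely many coordinates.

\begin{lemma}\label{finite-witness}
If $S\subseteq\Omega^\omega$ is orthogonal to $\I^{(\omega)}$, then $S|k$ is narrow for some $k<\omega$.
\end{lemma}
\begin{proof}
Otherwise Lemma \ref{diagonal} provides $z_k\in S$, for $1\leq k<\omega$, such that the ranges of the sequences $z_k\rest k$ are pairwise disjoint and have union $y\in\I$. For each $j$, the points $z_k(j)$ with $k>j$ are distinct members of $y$. So $\{z_k:1\leq k<\omega\}$ is an infinite subset of $S$ that belongs to $\I^{(\omega)}$.
\end{proof}

\begin{theorem}\label{thm-sequences}
Assume $\PID$. Every $S\subseteq\Omega^\omega$ satisfies one of the following.
\begin{enumerate}[label=(\Alph*)]
\item There is $B\subseteq S$ of size $\aleph_1$ such that, for every $k<\omega$, the map $z\mapsto z(k)$ is finite-to-one on $B$ and $\pr_k(B)$ is inside $\I$.
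\item There is $\tau:\Omega^{<\omega}\to\N$ such that every $z\in S$ satisfies $z(k)\in\tau(z\rest k)$ for some $k<\omega$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{power}, $\PID$ applies to the restriction of $\I^{(\omega)}$ to $S$. If an uncountable subset of $S$ is inside $\I^{(\omega)}$, then any of its subsets of size $\aleph_1$ witnesses (A).

Suppose instead that $S=\bigcup_{n<\omega}S_n$, where each $S_n$ is orthogonal to $\I^{(\omega)}$. By Lemma \ref{finite-witness}, choose $k_n$ such that $T^n=S_n|k_n$ is narrow. For $s\in\Omega^{<\omega}$, let
\[
\tau(s)=\bigcup\{W(T^n_s):n<\omega,\ |s|<k_n,\text{ and }T^n_s\text{ is narrow}\}.
\]
Lemma \ref{fubini} shows that $\tau(s)\in\N$.

Let $z\in S_n$. The set $T^n_{z\rest 0}=T^n$ is narrow, whereas $T^n_{z\rest k_n}=\{\emptyset\}$ is wide. So for some $k<k_n$, the set $T^n_{z\rest k}$ is narrow and $T^n_{z\rest(k+1)}$ is wide. This means that $z(k)\in W(T^n_{z\rest k})\subseteq\tau(z\rest k)$, and (B) holds.
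\end{proof}

\subsection{Matrices}

To handle functions as well as sets, we prove Theorem \ref{thm-matrix-intro} relative to a partition of $\Omega$. Given a map $\pi:\Omega\to\Gamma$, we call the sets $\pi^{-1}\{i\}$ its \emph{fibers}. A \emph{transversal} is a subset of $\Omega$ on which $\pi$ is injective.

\begin{theorem}\label{thm-matrix}
Assume $\PID$, and let $\pi:\Omega\to\Gamma$ be a map whose fibers are orthogonal to $\I$. Then one of the following holds.
\begin{enumerate}[label=(\arabic*)]
\item There is $N\in\N$ such that every countable transversal disjoint from $N$ belongs to $\I$.
\item There are points $z_\xi(k)\in\Omega$, for $\xi<\omega_1$ and $k<\omega$, lying in pairwise distinct fibers, such that every row $\{z_\xi(k):\xi<\omega_1\}$ is inside $\I$ and no column $\{z_\xi(k):k<\omega\}$ belongs to $\I$.
\end{enumerate}
\end{theorem}
\begin{proof}
We apply Theorem \ref{thm-sequences} to
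\[
S=\{z\in\Omega^\omega:\pi\circ z\text{ is injective and }\range(z)\notin\I\}.
\]

\textbf{Case 1.} Some set $B$ witnesses (A). Each fiber is orthogonal to $\I$ and each $\pr_k(B)$ is inside $\I$, so their intersection is finite. Since the maps $z\mapsto z(k)$ are finite-to-one on $B$, each fiber meets the ranges of only countably many members of $B$. We can therefore recursively choose $z_\xi\in B$, for $\xi<\omega_1$, so that the sets $\range(\pi\circ z_\xi)$ are pairwise disjoint. These sequences witness (2).

\textbf{Case 2.} Some function $\tau$ witnesses (B). We may enlarge each $\tau(s)$ so that it contains the fibers of all entries of $s$. If $z(n)\notin\tau(z\rest n)$ for all $n$, then $z\notin S$ by (B), and now $\pi\circ z$ is injective as well. Hence, for every $z\in\Omega^\omega$,
\begin{equation}\label{eq-play}
\text{if }z(n)\notin\tau(z\rest n)\text{ for all }n<\omega,\text{ then }\range(z)\in\I.
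\end{equation}

Assuming that (1) fails, we construct a witness to (2) by recursion on $\xi<\omega_1$. Given $z_\zeta$ for all $\zeta<\xi$, put
\[
A_\xi=\bigcup_{\zeta<\xi}\range(z_\zeta)
\qquad\text{and}\qquad
N_\xi=\bigcup\{\tau(s):s\in(A_\xi)^{<\omega}\}.
\]
As $A_\xi$ is countable, $N_\xi\in\N$. So there is a countable transversal that is disjoint from $N_\xi$ and does not belong to $\I$. It must be infinite, and we let $z_\xi$ enumerate it without repetitions.

No column belongs to $\I$, by construction. The points $z_\xi(k)$ lie in distinct fibers, because $N_\xi$ contains the fiber of every point of $A_\xi$. It remains to check the rows. Fix $k<\omega$ and countable ordinals $\xi_0<\xi_1<\cdots$, and define $z(n)=z_{\xi_n}(k)$. For each $n$, the entries of $z\rest n$ lie in $A_{\xi_n}$. Thus $\tau(z\rest n)\subseteq N_{\xi_n}$, and so $z(n)\notin\tau(z\rest n)$. By \eqref{eq-play}, $\{z_{\xi_n}(k):n<\omega\}\in\I$. Lemma \ref{type-omega} now shows that the $k$-th row is inside $\I$.
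\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-matrix-intro}]
Under $\PID$, apply Theorem \ref{thm-matrix} with $\pi$ the identity map. In its first alternative, $\Omega\setminus N$ is inside $\I$. Conversely, suppose that the stated dichotomy holds and that no uncountable set is inside $\I$. Then (2) fails, and the set inside $\I$ given by (1) is countable. Since singletons are orthogonal to $\I$, we get $\Omega\in\N$.
\end{proof}

\section{Directed families and chains}\label{section-chains}

\subsection{The structure theorem}

In this subsection we assume $\PID$ and prove Theorem \ref{thm-structure}. Fix $\langle P_i:i\in\Gamma\rangle$ and $\F$ as in its statement. Let
\[
\Omega=\{(i,p):i\in\Gamma,\ p\in P_i\}\qquad\text{and}\qquad\pi(i,p)=i.
\]
The transversals of $\pi$ are precisely the selectors. For $f\in\F$, put
\[
X_f=\{(i,p)\in\Omega:p\leq f(i)\}.
\]
We define $\I$ to be the family of all countable $x\subseteq\Omega$ that meet every fiber in a finite set and satisfy $x\subseteq^*X_f$ for some $f\in\F$. A countable selector belongs to $\I$ if and only if it is dominated.

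\begin{lemma}
$\I$ is a P-ideal, and the fibers of $\pi$ are orthogonal to it.
\end{lemma}
\begin{proof}
The second assertion is part of the definition. If $f\leq^*f'$, then $X_f\setminus X_{f'}$ is covered by finitely many fibers. So if $x\in\I$ is witnessed by $f$, it is also witnessed by $f'$. Since $\F$ is $\aleph_2$-directed, countably many members of $\I$ always have a common witness. In particular, $\I$ is an ideal.

Let $x_n\in\I$, for $n<\omega$, have the common witness $f$. Write the countable set $\bigcup_n\pi[x_n]$ as an increasing union of finite sets $e_n$, and let
\[
x=\bigcup_{n<\omega}\big((x_n\cap X_f)\setminus\pi^{-1}[e_n]\big).
\]
Then $x\subseteq X_f$, and $x_n\subseteq^*x$ for all $n$. Each fiber meets only finitely many terms of the union, so $x\in\I$.
\end{proof}

\begin{lemma}\label{no-matrix}
There is $N\in\N(\I)$ such that every countable selector disjoint from $N$ is dominated.
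\end{lemma}
\begin{proof}
If not, Theorem \ref{thm-matrix} gives a matrix $\langle z_\xi(k):\xi<\omega_1,k<\omega\rangle$ as in its second alternative. Each row is a selector of size $\aleph_1$ whose countable restrictions are all dominated. By Lemma \ref{domination}, there is a single $f\in\F$ such that every row is almost contained in $X_f$. There are only countably many rows, so only countably many entries of the matrix lie outside $X_f$. Hence some column is a subset of $X_f$. This column is a countable selector, and so it belongs to $\I$, a contradiction.
\end{proof}

Fix $N=\bigcup_{n<\omega}W_n$ as in Lemma \ref{no-matrix}, with each $W_n$ orthogonal to $\I$. For $i\in\Gamma$, define
\[
D_i=\{p\in P_i:(i,q)\notin N\text{ for all }q\leq p\}.
\]
These sets are downward closed. If $A\subseteq\Gamma$ has size at most $\aleph_1$, then every $g\in\prod_{i\in A}D_i$ is disjoint from $N$. By Lemmas \ref{no-matrix} and \ref{domination}, $g$ is dominated. Thus clause (b) of Theorem \ref{thm-structure} holds for any choice of $C$. We turn to clause (a).

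\begin{lemma}\label{clause-a}
There is a countable $C_0\subseteq\Gamma$ such that every $f\in\F$ satisfies $f(i)\in D_i$ for all but finitely many $i\in\Gamma\setminus C_0$.
\end{lemma}
\begin{proof}
For $f\in\F$, let
\[
E_f=\{i\in\Gamma:f(i)\notin D_i\}=\pi[X_f\cap N].
\]
Each $\pi[X_f\cap W_n]$ is finite. Otherwise $X_f\cap W_n$ would contain a countably infinite selector, and this would be a member of $\I$. Hence $E_f$ is countable. Since the $D_i$ are downward closed, $f\leq^*f'$ implies $E_f\subseteq^*E_{f'}$.

Suppose that no countable set almost contains all the $E_f$. Then we can recursively choose $f_\xi\in\F$, for $\xi<\omega_1$, such that $E_{f_\xi}\setminus\bigcup_{\zeta<\xi}E_{f_\zeta}$ is infinite. These differences are pairwise disjoint. If $f\in\F$ is an upper bound of the $f_\xi$, then $E_f$ meets all of them. This contradicts the countability of $E_f$.
\end{proof}

\begin{lemma}\label{directed}
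$D_i$ is $\aleph_2$-directed for all but countably many $i\in\Gamma$.
\end{lemma}
\begin{proof}
By Lemma \ref{clause-a}, only countably many $D_i$ are empty. We first show that only countably many of the remaining ones fail to be $\aleph_1$-directed. Otherwise there are $A\subseteq\Gamma\setminus C_0$ of size $\aleph_1$ and selectors $g_k\in\prod_{i\in A}D_i$, for $k<\omega$, such that for every $i\in A$ the set $\{g_k(i):k<\omega\}$ has no upper bound in $D_i$. By clause (b) and the directedness of $\F$, one $f\in\F$ satisfies $g_k\leq^*f$ for all $k$. For all but countably many $i\in A$, we then have $f(i)\in D_i$ and $g_k(i)\leq f(i)$ for all $k$. This is a contradiction.

Next, suppose that $A\subseteq\Gamma\setminus C_0$ is countably infinite and that, for each $i\in A$, the set $D_i$ is $\aleph_1$-directed but not $\aleph_2$-directed. For $i\in A$, we can then build an increasing sequence $\langle g_\zeta(i):\zeta<\omega_1\rangle$ in $D_i$ with no upper bound in $D_i$. Choose $f\in\F$ such that $g_\zeta\leq^*f$ for all $\zeta<\omega_1$. For all but finitely many $i\in A$ we have $f(i)\in D_i$, and so there is $\zeta_i<\omega_1$ with $g_{\zeta_i}(i)\not\leq f(i)$. If $\zeta<\omega_1$ is above all these $\zeta_i$, then $g_\zeta(i)\not\leq f(i)$ for infinitely many $i$. This is again a contradiction.
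\end{proof}

Let $C$ consist of $C_0$ together with all $i$ for which $D_i$ is not $\aleph_2$-directed. This completes the proof of Theorem \ref{thm-structure}.

\begin{remark}
The exceptional set $C$ is needed, since under $\PFA$ there are strictly $\subseteq^*$-increasing $\omega_2$-sequences of subsets of $\omega$. The bound on $|A|$ in (b) is also needed, as is shown by the characteristic functions of the bounded subsets of $\omega_2$.
\end{remark}

\subsection{Strong chains}

\begin{corollary}\label{greatest}
Assume $\PID$. Let $P$ be a partial order with no strictly increasing $\omega_2$-sequence, and let $\F\subseteq{}^{\omega_1}P$ be $\aleph_2$-directed under $\leq^*$. Then there are a countable $C\subseteq\omega_1$ and $h\in\F$ such that $f\rest(\omega_1\setminus C)\leq^*h$ for all $f\in\F$.
\end{corollary}
\begin{proof}
Take $C$ and the $D_i$ from Theorem \ref{thm-structure}. An $\aleph_2$-directed set with no greatest element contains a strictly increasing $\omega_2$-sequence. So each $D_i$ has a greatest element $g(i)$. By (b), there is $h\in\F$ with $g\leq^*h$. By (a), $h$ is as required.
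\end{proof}

This applies to $P=2$, to $P=\omega_1$, and also, for instance, to $P=\mathbb{R}$. For the other half of Theorem \ref{mainthm} we need the following $\ZFC$ construction, which we include for completeness.

\begin{lemma}\label{short}
For every $\delta<\omega_2$ there are a strong $\delta$-chain of sets and a strong $\delta$-chain of functions.
\end{lemma}
\begin{proof}
For sets, identify $\omega_1$ with $(\delta+1)\times\omega_1$ and let $X_\alpha=\alpha\times\omega_1$.

For functions we use two standard facts. The first is Hausdorff's theorem that every ordinal below $\omega_2$ embeds into $({}^\omega\omega,<^*)$. The second is the existence of $\rho:[\omega_1]^2\to\omega$ (see \cite[Chapter 3]{Walks}) such that, for all $\alpha<\beta<\gamma<\omega_1$ and $n<\omega$,
\begin{enumerate}[label=(\roman*)]
\item $\{\xi<\alpha:\rho(\xi,\alpha)\leq n\}$ is finite,
\item $\rho(\alpha,\gamma)\leq\max\{\rho(\alpha,\beta),\rho(\beta,\gamma)\}$, and
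\item $\rho(\alpha,\beta)\leq\max\{\rho(\alpha,\gamma),\rho(\beta,\gamma)\}$.
\end{enumerate}

We prove by induction on $\delta$ that there is a strong $\delta$-chain of functions whose members are all everywhere below a single $b\in{}^{\omega_1}\omega_1$. This is clear for $\delta\leq1$. If $\delta>1$, write $\delta=\sum_{\iota<\omega_1}\delta_\iota$ with $\delta_\iota<\delta$, allowing terms equal to $0$. Let $\langle f^\iota_\alpha:\alpha<\delta_\iota\rangle$ and $b_\iota$ be given by the induction hypothesis.

We may assume that $b_\iota(\xi)$ is finite for all $\xi<\iota$. If $\iota$ is finite, this takes only finitely many changes to each function. If $\iota$ is infinite, redefine the functions on $\iota$ by means of a $<^*$-increasing sequence of length $\delta_\iota+1$ in ${}^\iota\omega$, modified finitely so that its last term is everywhere above the others.

For $\iota,\xi<\omega_1$, let $A(\iota,\xi)=\iota$ if $\iota\leq\xi$. If $\xi<\iota$, let
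\[
A(\iota,\xi)=(\xi+1)\cup\{\eta:\xi<\eta<\iota,\ \rho(\eta,\iota)\leq\rho(\xi,\iota)\}.
\]
Suppose that $\iota<\iota'$. We claim that $A(\iota,\xi)\cup\{\iota\}\subseteq A(\iota',\xi)$ for all but finitely many $\xi$. This is immediate for $\xi\geq\iota$. By (i), all but finitely many $\xi<\iota$ satisfy $\rho(\xi,\iota)>\rho(\iota,\iota')$. For such $\xi$, (iii) gives $\rho(\xi,\iota')\geq\rho(\xi,\iota)$, and the inclusion follows from (ii).

Using ordinal sums, define
\[
f_{\iota,\alpha}(\xi)=\Big(\sum_{\eta\in A(\iota,\xi)}b_\eta(\xi)\Big)+f^\iota_\alpha(\xi)
\qquad(\iota<\omega_1,\ \alpha<\delta_\iota).
\]
By the claim, these functions form a strong $\delta$-chain when the pairs $(\iota,\alpha)$ are ordered lexicographically. By (i), only finitely many $\eta\in A(\iota,\xi)$ exceed $\xi$, and $b_\eta(\xi)$ is finite for each of them. So all the $f_{\iota,\alpha}$ are everywhere below $b(\xi)=\big(\sum_{\eta\leq\xi}b_\eta(\xi)\big)+\omega$.
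\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Lemma \ref{short}, it suffices to rule out strong chains of length $\omega_2$. Suppose that $\langle f_\alpha:\alpha<\omega_2\rangle$ is either a strong chain of functions or the sequence of characteristic functions of a strong chain of sets. In both cases $\F=\{f_\alpha:\alpha<\omega_2\}$ is $\aleph_2$-directed under $\leq^*$. Corollary \ref{greatest} gives $\alpha$ such that $f_{\alpha+1}(\xi)\leq f_\alpha(\xi)$ for all but countably many $\xi$. But $f_\alpha(\xi)<f_{\alpha+1}(\xi)$ for uncountably many $\xi$.
\end{proof}

\subsection{Larger spaces}

\begin{proof}[Proof of Theorem \ref{thm-factors}]
Let $\langle f_\alpha:\alpha<\lambda\rangle$ be $<^*$-increasing, and apply Theorem \ref{thm-structure} to $\F=\{f_\alpha:\alpha<\lambda\}$. Suppose that $A\subseteq\Gamma\setminus C$ has size $\aleph_1$ and that no $P_i$ with $i\in A$ contains a strictly increasing $\lambda$-sequence.

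Only finitely many of the $D_i$ with $i\in A$ have a greatest element. Indeed, by (b) the selector formed by these elements is $\leq^*f_\alpha$ for some $\alpha$. It is then $<^*f_{\alpha+1}$, while $f_{\alpha+1}(i)\in D_i$ for all but finitely many $i \in A$ by (a). Remove these coordinates from $A$.

For $i\in A$, let $\lambda_i$ be the least size of a subset of $D_i$ with no upper bound in $D_i$. By minimality, we can build a strictly increasing sequence $\langle p^i_\zeta:\zeta<\lambda_i\rangle$ in $D_i$ with no upper bound in $D_i$. Its cofinal subsequences have no upper bound either, so $\lambda_i$ is regular. By the choice of $A$, we have $\omega_2\leq\lambda_i<\lambda$.

We claim that $(\prod_{i\in A}\lambda_i,<^*)$ is $\lambda$-directed. Let $U$ be a subset of size less than $\lambda$. By (b) and the regularity of $\lambda$, there is $\alpha<\lambda$ such that $\langle p^i_{u(i)}:i\in A\rangle\leq^*f_\alpha$ for all $u\in U$. Whenever $f_\alpha(i)\in D_i$, let $v(i)$ be the least $\zeta$ with $p^i_\zeta\not\leq f_\alpha(i)$. On the finitely many remaining coordinates let $v(i)=0$. Then $u<^*v$ for all $u\in U$, which proves the claim. The same directedness follows for the product over any infinite subset of $A$.

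The map $i\mapsto\lambda_i$ is finite-to-one on $A$. For if it had the constant value $\kappa<\lambda$ on an infinite set, the $\kappa$ constant functions on a countably infinite part of that set would have no upper bound. So there are uncountably many cardinals below $\lambda$, and our hypothesis gives $2^{\aleph_0}<\aleph_{\omega_1}$. We can therefore choose $i_n\in A$, for $n\leq\omega$, such that
\[
2^{\aleph_0}<\lambda_{i_0}<\lambda_{i_1}<\dots<\lambda_{i_\omega}.
\]
Let $\nu=\sup_{n<\omega}\lambda_{i_n}$. By Fact \ref{fact-SCH},
\[
\Big|\prod_{n<\omega}\lambda_{i_n}\Big|\leq\nu^{\aleph_0}=\nu^+\leq\lambda_{i_\omega}<\lambda.
\]
By the claim, the whole of $\prod_{n<\omega}\lambda_{i_n}$ has a strict upper bound in itself, which is absurd.

The statement about $\PFA$ follows from Fact \ref{fact-PFA}, taking $P_i=\mu$ and $\lambda=\mu^+$.
\end{proof}

For chains of sets, $\omega_1$ is the only cardinal at which an axiom beyond $\ZFC$ is needed to exclude chains of the next length. Inamdar's results on subsets of a general cardinal $\kappa$ rely on a covering hypothesis, which he verifies in $\ZFC$ when there are no fixed points of the aleph function in $(\theta,\kappa]$. The next observation removes this hypothesis.

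\begin{proposition}
Let $\theta$ and $\kappa$ be infinite cardinals, and let $\lambda>\kappa$ be regular. There is no sequence $\langle X_\alpha:\alpha<\lambda\rangle$ of subsets of $\kappa$ such that $|X_\alpha\setminus X_\beta|<\theta$ and $|X_\beta\setminus X_\alpha|\geq\theta^{++}$ for all $\alpha<\beta$.
\end{proposition}
\begin{proof}
Fix $\theta$ and take a counterexample with $\kappa$ minimal. By Theorem \ref{thm-Inamdar}, $\kappa\geq\theta^{+++}$. Note that
\begin{equation}\label{eq-nested}
\big|(X_\beta\setminus X_\alpha)\setminus(X_{\beta'}\setminus X_{\alpha'})\big|<\theta
\quad\text{whenever }\alpha'\leq\alpha<\beta\leq\beta'.
\end{equation}
Let $\xi<\kappa$, and suppose that pairs $\alpha<\beta$ with $|(X_\beta\setminus X_\alpha)\cap\xi|\geq\theta^{++}$ occur arbitrarily high in $\lambda$. By \eqref{eq-nested}, a subsequence of $\langle X_\alpha\cap\xi:\alpha<\lambda\rangle$ then contradicts the minimality of $\kappa$. As $\lambda>\kappa$ is regular, there is thus $\gamma<\lambda$ such that no such pair with $\alpha\geq\gamma$ exists for any $\xi<\kappa$.

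Let $Y=X_{\gamma+\theta^{+++}}\setminus X_\gamma$. Then $|Y\cap\xi|\leq\theta^+$ for all $\xi<\kappa$, so $|Y|\leq\theta^{++}$. By \eqref{eq-nested}, the sequence $\langle X_{\gamma+\zeta}\cap Y:\zeta<\theta^{+++}\rangle$ contradicts Theorem \ref{thm-Inamdar}.
\end{proof}

\subsection{Conclusion}

A strong chain remains strong in every outer model with the same $\omega_1$. Theorem \ref{mainthm} therefore limits what can be combined with the known constructions.

\begin{corollary}
Let $V\subseteq W$ be transitive models of $\ZFC$ with the same $\omega_1$. If $V$ contains a strong $\delta$-chain of either kind and $W$ satisfies $\PID$, then $|\delta|^W\leq\aleph_1$.
\end{corollary}

In particular, $\PID$ cannot be forced over the models of \cite{Koszmider1,Koszmider2,VV,AG} while preserving both $\omega_1$ and $\omega_2$. Likewise, no forcing axiom that produces a strong $\omega_2$-chain is compatible with $\PID$.

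We have not settled the conjecture of Shelah \cite{Shelah} that, in $\ZFC$, there is no $\mu^+$-sequence of functions from $\theta^{+++}$ to $\mu$, for $\mu>\theta$, that is increasing modulo the sets of size at most $\theta$. Our results on functions use $\PID$ in an essential way. We also leave open the following two questions.

\begin{question}
Is Todor\v{c}evi\'c's Open Coloring Axiom, together with Martin's Axiom, consistent with a strong $\omega_2$-chain?
\end{question}

\begin{question}
Do $\mathrm{MA}_{\aleph_2}$ and the failure of Chang's Conjecture imply that there is a strong $\omega_2$-chain of sets?
\end{question}

\end{document}
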